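\documentclass[a4paper]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\re}{Re}
\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Operators from $L_1(\mu)$ into Lebesgue-Bochner spaces]{The Bishop-Phelps-Bollob\'as theorem for operators from $\boldsymbol{L_1(\mu)}$ into Lebesgue-Bochner spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 46B20; Secondary 46B04, 46E40, 46G10}
\keywords{Norm-attaining operators, Bishop-Phelps-Bollob\'as theorem, vector measures, Lebesgue-Bochner spaces.}

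\begin{abstract}
Let $Y$ be a Banach space which is separable or has the Radon-Nikod\'ym property, and let $1\leq p\leq\infty$. We prove that the Bishop-Phelps-Bollob\'as theorem holds for $\mathcal{L}(L_1(\mu),L_p(\nu,Y))$ if and only if it holds for $\mathcal{L}(L_1(\mu),Y)$. The measures are arbitrary, except that $L_p(\nu)\neq\{0\}$ and that $\nu$ is semifinite when $p=\infty$. The assumption on $Y$ cannot be dropped: the result fails for $Y=L_\infty[0,1]$ unless $\mu$ or $\nu$ is purely atomic. Nor can semifiniteness: the theorem holds for $\mathcal{L}(L_1(\mu),L_\infty(\nu))$ for all $\nu$ exactly when $L_1(\mu|_E)$ is separable for every set $E$ of finite measure. Finally, for infinite-dimensional spaces the best function for the pair $(L_1(\mu),L_1(\nu))$ is $\eps^2/2$ in the real case and $\eps^3/4+O(\eps^5)$ in the complex case.
\end{abstract}


\maketitle

\section{Introduction}

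Bishop and Phelps \cite{BP} proved in 1961 that norm-attaining functionals are dense in the dual of every Banach space. Bollob\'as \cite{Bol} added that a functional and a point where it almost attains its norm can be approximated at the same time. We quote his result in the sharp form of \cite[Corollary~2.4]{CKMMR}. As usual, $B_X$ and $S_X$ are the unit ball and the unit sphere of a real or complex Banach space $X$, and $\mathcal{L}(X,Y)$ is the space of bounded operators from $X$ to $Y$.

\begin{theorem}[Bishop-Phelps-Bollob\'as theorem]\label{thm:BPB}
Let $0<\eps<1$. If $x\in B_X$ and $x^*\in B_{X^*}$ satisfy $\re x^*(x)>1-\eps^2/2$, then $y^*(y)=1$ for some $y\in S_X$ and $y^*\in S_{X^*}$ with $\|x-y\|<\eps$ and $\|x^*-y^*\|<\eps$.
\end{theorem}

The version for operators is due to Acosta, Aron, Garc\'ia and Maestre \cite{AAGM}. We formulate it with the modulus of \cite{ACKLM}.

\begin{definition}
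For $0<\eps<1$, let $\eta(X,Y)(\eps)$ be the supremum of all $\delta\geq0$ with the following property: if $T\in\mathcal{L}(X,Y)$ and $x\in X$ have norm one and $\|Tx\|\geq1-\delta$, then there are $S\in\mathcal{L}(X,Y)$ and $z\in S_X$ such that
\[
\|S\|=\|Sz\|=1,\qquad \|z-x\|\leq\eps,\qquad \|S-T\|\leq\eps.
\]
The pair $(X,Y)$ has the \emph{Bishop-Phelps-Bollob\'as property} (\emph{BPBp}) if $\eta(X,Y)(\eps)>0$ for all $0<\eps<1$.
\end{definition}

We are concerned with the domain $L_1(\mu)$. The pair $(\ell_1,Y)$ has the BPBp if and only if $Y$ has the approximate hyperplane series property (AHSP) \cite{AAGM}. If $Y$ has both the AHSP and the Radon-Nikod\'ym property, then $(L_1(\mu),Y)$ has the BPBp for every $\mu$ \cite{CK,CKLM}. Some further assumption of this kind is needed, since $C[0,1]$ has the AHSP and norm-attaining operators are not dense in $\mathcal{L}(L_1[0,1],C[0,1])$ \cite{Sch}. The main theorems of Choi, Kim, Lee and Mart\'in \cite{CKLM} cover two ranges which in general lack the Radon-Nikod\'ym property: $(L_1(\mu),L_1(\nu))$ has the BPBp for all measures, and so does $(L_1(\mu),L_\infty(\nu))$ if $\nu$ is localizable. These theorems strengthen results of \cite{Iwa} and of \cite{ACGM,FP,PS}, respectively. Recently Amrutam, Dey, Liu and Monika \cite{ADLM} showed that $\eta(X,C(L))(\eps)\geq\eps^2/2$ for every Banach space $X$ and every extremally disconnected compact space $L$, which includes the localizable case. Less is known about Lebesgue-Bochner ranges. The space $L_1(\nu,Y)$ has the AHSP if $Y$ has the formally stronger approximate hyperplane property \cite{CKLM2}, and there are results for compact operators \cite{DGMM}.

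Our main result, proved in section~\ref{sec:Bochner}, is the equivalence
\[
(L_1(\mu),L_p(\nu,Y))\text{ has the BPBp}\quad\Longleftrightarrow\quad (L_1(\mu),Y)\text{ has the BPBp}
\]
for $1\leq p\leq\infty$, with $\nu$ semifinite if $p=\infty$. It holds when $Y$ is separable or has the Radon-Nikod\'ym property, and for every $Y$ when one of the measures is purely atomic. The BPBp of the two pairs in \cite{CKLM} is the case $\dim Y=1$.

In section~\ref{sec:Linfty} we show that the assumptions cannot be removed. If neither measure is purely atomic, norm-attaining operators from $L_1(\mu)$ to $L_p(\nu,L_\infty[0,1])$ are not dense. So the two theorems of \cite{CKLM} cannot be combined into one for the range $L_1(L_\infty)$. We also find all measures $\mu$ such that $(L_1(\mu),L_\infty(\nu))$ has the BPBp with no assumption on $\nu$. Lebesgue measure is one of them, and the product measure on an uncountable power of $[0,1]$ is not.

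Section~\ref{sec:modulus} deals with $\eta(L_1(\mu),L_1(\nu))$, for which \cite[Theorem~3.2]{CKLM} gives a lower bound of order $\eps^{36}$. The exact value is $\eps^2/2$ in the real case. In the complex case we obtain the lower bound $\eps^3/4$ and show that its exponent and its constant are optimal.

Here are some consequences of these results.

\begin{corollary}
Let $1\leq p\leq\infty$ and $L_p(\nu)\neq\{0\}$, with $\nu$ semifinite if $p=\infty$.
\begin{itemize}
\item[(1)] $(L_1(\mu),L_p(\nu,Y))$ has the BPBp for every $\mu$ if $Y$ has the Radon-Nikod\'ym property and the AHSP, and also if $Y=c_0$.
\item[(2)] For every Banach space $Y$, the space $L_p(\nu,Y)$ has the AHSP if and only if $Y$ has it.
\item[(3)] For $1\leq q\leq\infty$, the pair $\bigl(L_1[0,1],L_p([0,1],L_q[0,1])\bigr)$ has the BPBp if and only if $q<\infty$.
\end{itemize}
\end{corollary}

Item (1) combines Theorem~\ref{thm:main} with \cite[Corollary~2.3]{CKLM} and with the fact that $(X,c_0)$ always has the BPBp \cite[Theorem~2.2]{AAGM}. Item (2) is Theorem~\ref{thm:main} for the counting measure on $\N$. For (3), apply Theorem~\ref{thm:main} twice if $q<\infty$, and Theorem~\ref{thm:counter} if $q=\infty$.

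The arguments are valid for both scalar fields unless we say otherwise.

\section{Some preliminary results}\label{sec:prelim}

Let $(\Omega,\Sigma,\mu)$ and $(\Gamma,\mathcal{G},\nu)$ be measure spaces. A measure is \emph{semifinite} if every set of positive measure contains a set of finite positive measure. It is \emph{purely atomic} if every set of finite positive measure contains an atom. The elements of $L_p(\nu,Y)$ are measurable, essentially separably valued functions, identified when they agree outside a null set.

A \emph{vector measure} is always countably additive and of bounded variation. We write $|m|$ for its variation and $\|m\|=|m|(\Omega)$. For a scalar function $u\in L_1(|m|)$, the measure $um(A)=\int_Au\,dm$ has variation $|u|\,|m|$. We use the following standard facts (see \cite[Chapter~I]{DU}). The variation can be computed on any generating algebra. A finitely additive function on such an algebra which is dominated in norm by a finite measure extends uniquely to a vector measure. In particular, a finitely additive function of bounded variation on the clopen subsets of a compact space extends, with the same norm, to the $\sigma$-algebra they generate.

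The \emph{defect} of a vector measure $m$ is
\[
D(m)=\|m\|-\|m(\Omega)\|,
\]
and $m$ is \emph{aligned} if $D(m)=0$. The defect is continuous in the variation norm. If $0\leq u\leq1$, then $\|m\|=\|um\|+\|(1-u)m\|$, and so $D(um)+D((1-u)m)\leq D(m)$. By scaling and truncation,
\begin{equation}\label{eq:mult}
\text{if $m$ is aligned and $0\leq u\in L_1(|m|)$, then $um$ is aligned.}
\end{equation}

Let $\M(\mu,Y)$ be the Banach space of $Y$-valued measures $m$ on $\Sigma$ such that $|m|=f\mu$ for some $f\in L_1(\mu)$. Our first result replaces the operator norm in the BPBp by the variation norm. The inequality in (ii) has the advantage that it can be integrated.

\begin{proposition}\label{prop:char}
For a measure $\mu$ and a Banach space $Y$, the following are equivalent.
\begin{itemize}
\item[(i)] $(L_1(\mu),Y)$ has the BPBp.
\item[(ii)] For every $\eps>0$ there is $C=C(\eps)$ such that for every $m\in\M(\mu,Y)$ there is an aligned $m'\in\M(\mu,Y)$ with
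\[
\|m-m'\|\leq\eps\|m\|+C\,D(m).
\]
\item[(iii)] For every $\eps>0$ there is $\delta>0$ such that, whenever $m\in\M(\mu,Y)$, $\|m\|=1$, $D(m)<\delta$ and $\theta>0$, there is $m'\in\M(\mu,Y)$ with $\|m-m'\|\leq\eps$ and $D(m')\leq\theta$.
\end{itemize}
\end{proposition}

\begin{proof}
It suffices to consider $0<\eps<1$.

(i)$\Rightarrow$(iii). Let $|m|=f\mu$ with $\|f\|=1$, and put $Tg=\int_{\{f>0\}}(g/f)\,dm$. Then $\|T\|\leq1$ and $m(A)=T(f\chi_A)$, so $\|T\|=1$ and $\|Tf\|=1-D(m)$. If $D(m)$ is small enough, there are $S$ and $g$ of norm one, within $\eps/2$ of $T$ and $f$, with $\|Sg\|=1$. The measure $m'(A)=S(g\chi_A)$ is aligned, and $\|m-m'\|\leq\|T-S\|+\|f-g\|\leq\eps$.

(iii)$\Rightarrow$(ii). Let $\delta_k$ correspond to $\eps_k=2^{-k-1}\eps$ for $k\geq1$, with $\delta_k\to0$. Put $C=1/\delta_1$ and suppose that $\|m\|=1$. If $D(m)\geq\delta_1$, take $m'=0$. Otherwise let $m_1=m$. Applying (iii) with small $\theta$ and normalizing, we find successively measures $m_k$ of norm one with $D(m_k)<\delta_k$ and $\|m_{k+1}-m_k\|\leq2\eps_k$. Their limit is aligned and lies within $\eps$ of $m$.

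(ii)$\Rightarrow$(i). Let $\|T\|=\|f\|=1$ and $\|Tf\|\geq1-\delta$. Put $\lambda=|f|\mu$ and $m(A)=T(f\chi_A)$. Then $|m|\leq\lambda$, $\|m\|\geq1-\delta$ and $D(m)\leq\delta$. Given $\rho>0$, take an aligned $m'$ with $\|m-m'\|\leq\rho+C(\rho)\delta$. By \eqref{eq:mult} we may assume that $m'$ is carried by $\{f\neq0\}$. Let $a\leq1$, $b$ and $c$ be the densities of $|m|$, $|m'|$ and $|m-m'|$ with respect to $\lambda$, and let
\[
E=\{f\neq0\}\cap\{1-a+c\leq\eps/2\}.
\]
Then $\lambda(E^c)\leq2(\delta+\rho+C(\rho)\delta)/\eps$, which is at most $\eps/2$ if first $\rho$ and then $\delta$ are chosen small. On $E$ we have $c\leq\eps/2$ and $|1-b|\leq1-a+c\leq\eps/2$. Define
\[
Sg=\int_E\frac{g}{fb}\,dm'+T(g\chi_{E^c})\qquad(g\in L_1(\mu)).
\]
On $E$ we have $|b^{-1}m'|=\lambda$ and $|b^{-1}m'-m|\leq(|1-b|+c)\lambda\leq\eps\lambda$. Since $T(g\chi_E)=\int_E(g/f)\,dm$, this gives $\|S\|\leq1$ and $\|S-T\|\leq\eps$. The unit vector $g=f\chi_E/\lambda(E)$ satisfies $\|g-f\|=2\lambda(E^c)\leq\eps$. Finally $\|Sg\|=1$, because $\chi_Eb^{-1}m'$ is aligned and has norm $\lambda(E)$.
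\end{proof}

We shall move vector measures along measurable maps. Let $\lambda$ be a finite measure, let $\phi$ be a measurable map on its domain, and let $\phi_*$ denote the image of a measure under $\phi$. The conditional expectation $P:L_1(\lambda)\to L_1(\phi_*\lambda)$ is given by $(Pf)\,\phi_*\lambda=\phi_*(f\lambda)$. For $n\in\M(\phi_*\lambda,Y)$, define $\phi^*n\in\M(\lambda,Y)$ by
\begin{equation}\label{eq:lift}
\phi^*n(F)=\int P\chi_F\,dn.
\end{equation}
Both $\phi_*$ and $\phi^*$ are linear contractions which preserve the value on the whole space, and $\phi_*\phi^*n=n$. Hence $\phi^*$ preserves the norm and the defect, and $\phi_*$ takes aligned measures to aligned measures. From now on, $K=\{0,1\}^{\N}$ is the Cantor set.

\begin{lemma}\label{lem:Cantor}
Suppose that $\mu$ is not purely atomic and that $\eps$ and $C$ are as in Proposition~\ref{prop:char}(ii). Then for every $Y$-valued Borel measure $n$ on $K$ there is an aligned $Y$-valued Borel measure $n'$ with $\|n-n'\|\leq\eps\|n\|+C\,D(n)$.
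\end{lemma}

\begin{proof}
Let $E$ be a set of finite positive measure which contains no atom, and let $\lambda$ be the multiple of $\chi_E\mu$ of total mass $\|n\|$. As $\lambda$ is atomless, there is a measurable $\phi:\Omega\to K$ with $\phi_*\lambda=|n|$. Apply (ii) to $m=\phi^*n$ and take $n'=\phi_*m'$.
\end{proof}

The last lemma of this section is the classical construction of the modulus of an operator on $L_1$.

\begin{lemma}\label{lem:majorant}
\begin{itemize}
\item[(a)] Let $1\leq p<\infty$. For every $L_p(\nu,Y)$-valued measure $M$ there is a positive $L_p(\nu)$-valued measure $V$ such that $|V|=|M|$ and $\|M(A)(t)\|\leq V(A)(t)$ a.e.\ for every $A$.
\item[(b)] Let $1\leq p\leq\infty$ and let $\mu$ be finite. For every $S\in\mathcal{L}(L_1(\mu),L_p(\nu,Y))$ there is a positive $V\in\mathcal{L}(L_1(\mu),L_p(\nu))$ such that $\|V\|\leq\|S\|$ and $\|Sf(t)\|\leq V|f|(t)$ a.e.\ for every $f$.
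\end{itemize}
\end{lemma}

\begin{proof}
(a) As $\{A_j\}$ runs through the finite partitions of $A$, the functions $\sum_j\|M(A_j)(\cdot)\|$ form an increasing net in $L_p(\nu)$ with norms at most $|M|(A)$. Its norm limit $V(A)$ is additive in $A$, and $\|M(A)\|\leq\|V(A)\|\leq|M|(A)$.

(b) If $p<\infty$, apply (a) to $M(A)=S\chi_A$ and integrate. If $p=\infty$, let $Vf$ be the constant $\|S\|\int f\,d\mu$.
\end{proof}

\section{The Bishop-Phelps-Bollob\'as property of $(L_1(\mu),L_p(\nu,Y))$}\label{sec:Bochner}

This section contains the main result of the paper.

\begin{theorem}\label{thm:main}
Let $1\leq p\leq\infty$, let $Y$ be a Banach space, and let $\mu$ and $\nu$ be measures with $L_p(\nu)\neq\{0\}$. If $p=\infty$, let $\nu$ be semifinite. Assume that
\begin{itemize}
\item[(H)] $Y$ is separable, or $Y$ has the Radon-Nikod\'ym property, or one of $\mu$ and $\nu$ is purely atomic.
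\end{itemize}
Then $(L_1(\mu),L_p(\nu,Y))$ has the BPBp if and only if $(L_1(\mu),Y)$ has the BPBp. The ``only if'' part holds without \textup{(H)}.
\end{theorem}

We shall view an $L_p(\nu,Y)$-valued measure as a family of $Y$-valued measures indexed by $\Gamma$, and align the members of the family separately. In the scalar case, the representation on a product space is the one used in \cite{Iwa,CKLM}, and for the representation by a family of measures see \cite{Kal}.

Let $\mu$ and $\nu$ be probability measures for the moment. Call a $Y$-valued measure $m$ on $\Sigma\otimes\mathcal{G}$ \emph{admissible} if for every $A\in\Sigma$ there is $\widehat m(A)\in L_1(\nu,Y)$ such that
\[
m(A\times B)=\int_B\widehat m(A)\,d\nu\qquad(B\in\mathcal{G}).
\]
Computing variations on rectangles, we see that $\widehat m$ is an $L_1(\nu,Y)$-valued measure with $|\widehat m|(A)=|m|(A\times\Gamma)$. In particular $\|\widehat m\|=\|m\|$, and the admissible measures form a closed subspace.

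If $m$ is admissible and $u\in L_1(|m|)$, then $um$ is admissible. Indeed, this is clear for characteristic functions of rectangles, and their span is dense. If moreover $\widehat m$ is aligned and $u\geq0$, then $\widehat{um}$ is aligned, by the argument which gave \eqref{eq:mult}. We also note that
\begin{equation}\label{eq:fibre}
|m|\leq c\,(\mu\otimes\nu)\quad\Longrightarrow\quad\|\widehat m(A)(t)\|\leq\int_Ac(\omega,t)\,d\mu(\omega)\quad\text{a.e.}
\end{equation}

The proof of the theorem rests on two lemmas. In both, $\mu$ and $\nu$ are probability measures, (H) holds, and $\M(\mu,Y)$ satisfies Proposition~\ref{prop:char}(ii) with a function $C(\cdot)$.

\begin{lemma}\label{lem:key}
Let $\eps>0$ and $C=C(\eps)$. If $m$ is admissible and $|\widehat m|\ll\mu$, then there is an admissible $m'$ such that $|m'|\ll|m|$, $\widehat{m'}$ is aligned and
\[
\|m-m'\|\leq2\eps\|m\|+C\,D(\widehat m).
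\]
\end{lemma}

\begin{proof}
We may assume that $m\neq0$. The condition $|m'|\ll|m|$ can always be arranged afterwards, by restricting $m'$ to the complement of an $|m|$-null set which carries its singular part. This keeps $\widehat{m'}$ aligned and does not increase $\|m-m'\|$.

Suppose first that one of the measures is purely atomic. Then $m$ is a norm limit of measures
\[
m_0=\sum_{j=1}^Nm_j\otimes(\chi_{B_j}\nu),\qquad m_j\in\M(\mu,Y),\quad B_j\text{ pairwise disjoint}.
\]
Indeed, if $\nu$ is purely atomic, take its atoms as the $B_j$. If $\mu$ is purely atomic with atoms $A_i$, then $\|m\|=\sum_i\|\widehat m(A_i)\|_1$, and we approximate finitely many of the $\widehat m(A_i)$ by simple functions. Now $\|m_0\|=\sum_j\nu(B_j)\|m_j\|$ and $D(\widehat{m_0})=\sum_j\nu(B_j)D(m_j)$. So it suffices to take $m_0$ close to $m$ and to replace each $m_j$ by the aligned measure given by Proposition~\ref{prop:char}(ii).

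Suppose now that $\mu$ is not purely atomic and that $Y$ is separable or has the Radon-Nikod\'ym property.

\emph{Step 1.} There are separable closed subspaces $Y_0\subset Y_1$ of $Y$ such that $m$ takes values in $Y_0$, and for every $Y_0$-valued Borel measure $n$ on $K$ there is a $Y_1$-valued Borel measure $n'$ with
\begin{equation}\label{eq:relation}
D(n')=0,\qquad\|n-n'\|\leq2\eps\|n\|+C\,D(n).
\end{equation}
If $Y$ is separable, take $Y_0=Y_1=Y$ and use Lemma~\ref{lem:Cantor}. If $Y$ has the Radon-Nikod\'ym property, then $m$ has a Bochner density, so it takes values in a separable $Y_0$. Let $Q$ be a countable dense subset of $Y_0$. Regard each finite sequence $(x_j)$ in $Q$ as a measure carried by finitely many points of $K$. By Lemma~\ref{lem:Cantor} and \eqref{eq:mult}, it has an aligned approximant $(z_j)$ carried by the same points. Let $Y_1$ be the closed span of $Y_0$ and these countably many vectors $z_j$. A nonzero $Y_0$-valued measure $n$ has a Bochner density, so it is a norm limit of measures $\sum_jx_j\chi_{F_j}|n|/|n|(F_j)$ with $x_j\in Q$ and disjoint sets $F_j$. Replacing $x_j$ by $z_j$ in a close enough approximation gives \eqref{eq:relation}.

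\emph{Step 2.} We pass from $\Omega$ to $K$. Let $\lambda=|m|$, let $(y_j^*)$ be a sequence in $Y^*$ which separates the points of $Y_0$, and write $y_j^*m=h_j\lambda$. All the $h_j$ are $\Sigma_0\otimes\mathcal{G}$-measurable for some countably generated $\Sigma_0\subset\Sigma$. So there are a measurable $\xi:\Omega\to K$ and measurable functions $g_j$ on $K\times\Gamma$ such that $h_j=g_j\circ\phi$, where $\phi(\omega,t)=(\xi(\omega),t)$. The measure $n=\phi_*m$ on $K\times\Gamma$ is admissible, and $\widehat n(K)=\widehat m(\Omega)$. With the notation of \eqref{eq:lift},
\[
y_j^*\phi^*n(F)=\int g_j\,P\chi_F\,d(\phi_*\lambda)=\int_Fh_j\,d\lambda=y_j^*m(F).
\]
Hence $\phi^*n=m$.

\emph{Step 3.} We align the fibres of $n$. Let $\mathcal{C}$ be the countable algebra of clopen subsets of $K$. We identify the $Y_1$-valued Borel measures on $K$ with the finitely additive elements of bounded variation of the Polish space $Y_1^{\mathcal{C}}$. The variation is lower semicontinuous on this space, so the pairs of measures satisfying \eqref{eq:relation} form a Borel set $R\subset Y_1^{\mathcal{C}}\times Y_1^{\mathcal{C}}$.

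Put $n_t(A)=\widehat n(A)(t)$ for $A\in\mathcal{C}$. For almost every $t$ this function is finitely additive and $Y_0$-valued. Monotone convergence along the partitions of $K$ by initial coordinates gives
\[
\int\|n_t\|\,d\nu\leq\|m\|,\qquad\text{and hence}\qquad\int D(n_t)\,d\nu\leq D(\widehat m).
\]
By Step 1, almost every $n_t$ belongs to the first projection of $R$. By the Jankov-von Neumann theorem \cite[18.1 and 21.10]{Kec}, a Borel subset of a product of Polish spaces has a universally measurable selection defined on its first projection. Therefore there is a measurable map $t\mapsto n'_t$ with $(n_t,n'_t)\in R$ a.e. Define
\[
n'(F)=\int n'_t(F^t)\,d\nu(t),\qquad\text{where }F^t=\{s:(s,t)\in F\}.
\]
The integrand is measurable by the monotone class theorem, and it is dominated by the integrable function $\|n'_t\|$. The same formula with $n_t$ gives $n$. So $n'$ is admissible,
\[
\|n-n'\|\leq\int\|n_t-n'_t\|\,d\nu\leq2\eps\|m\|+C\,D(\widehat m),
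\]
and $\widehat{n'}$ is aligned, because
\[
\|n'\|\leq\int\|n'_t\|\,d\nu=\int\|n'_t(K)\|\,d\nu=\|\widehat{n'}(K)\|_1.
\]

\emph{Step 4.} We return to $\Omega$. As at the beginning of the proof, we may assume that $|n'|\ll|n|\leq\phi_*\lambda$. Let $m'=\phi^*n'$. Then $m'(A\times B)=\int_{K\times B}P\chi_{A\times\Gamma}\,dn'$. Since $(P\chi_{A\times\Gamma})\,n'$ is admissible for every $A$, the measure $m'$ is admissible, and $\widehat{m'}(\Omega)=\widehat{n'}(K)$. Finally, $\|m'\|=\|n'\|$ and $\|m-m'\|=\|n-n'\|$.
\end{proof}

The second lemma allows us to prescribe the variation of the new measure.

\begin{lemma}\label{lem:normal}
For every $\tau>0$ there is $0<\delta<1$, depending only on $\tau$ and $C(\cdot)$, with the following property. Let $\pi\ll\nu$ be a probability measure and $\sigma=\mu\otimes\pi$. If $k$ is admissible, $|k|\leq\sigma$ and $\|\widehat k(\Omega)\|_1>1-\delta$, then there is an admissible $k'$ such that $|k'|=\sigma$, $\widehat{k'}$ is aligned and $\|k-k'\|\leq\tau$.
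\end{lemma}

\begin{proof}
By Lemma~\ref{lem:key}, there is an admissible $l$ such that $\widehat l$ is aligned, $|l|=b\sigma$ for some $b$, and $\|k-l\|\leq2\eps+C(\eps)\delta$. Choose a strongly measurable $y:\Gamma\to S_Y$ with $\widehat l(\Omega)(t)=\|\widehat l(\Omega)(t)\|\,y(t)$. The measure $l_1=l+y(t)\chi_{\{b=0\}}\sigma$ is admissible, and $|l_1|=b_1\sigma$ with $b_1=b+\chi_{\{b=0\}}>0$. Both summands of $\widehat{l_1}(\Omega)(t)$ are nonnegative multiples of $y(t)$, so
\[
\|\widehat{l_1}(\Omega)\|_1=\|l\|+\sigma\{b=0\}=\|l_1\|.
\]
Thus $k'=b_1^{-1}l_1$ has variation $\sigma$, and $\widehat{k'}$ is aligned. Moreover,
\[
\|k'-l\|=\int|1-b|\,d\sigma\leq(1-\|k\|)+\|k-l\|.
\]
Hence $\|k-k'\|\leq\delta+4\eps+2C(\eps)\delta$. Take $\eps=\tau/8$ and then $\delta$ small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $Z=L_p(\nu,Y)$. Suppose first that $(L_1(\mu),Y)$ has the BPBp, and let $C(\cdot)$ be as in Proposition~\ref{prop:char}(ii). Let $M\in\M(\mu,Z)$ with $\|M\|=1$ and $D(M)<\delta<1$. We shall find an aligned $M'\in\M(\mu,Z)$ such that $\|M-M'\|$ is as small as we wish when $\delta$ is small, uniformly in $M$. By Proposition~\ref{prop:char}, this gives the BPBp of $(L_1(\mu),Z)$.

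We replace $\mu$ by the probability measure $|M|$. By \eqref{eq:mult}, the same function $C(\cdot)$ still works. If $p<\infty$, let $V$ be given by Lemma~\ref{lem:majorant}(a). All values of $M$ vanish off the $\sigma$-finite set $\{V(\Omega)>0\}$. After restricting to this set and changing the density, we may assume that $\nu$ is a probability measure as well. These reductions preserve (H).

\emph{The case $p=1$.} We may take $\Omega$ and $\Gamma$ to be the Stone spaces of the two measure algebras, with the $\sigma$-algebras generated by the clopen sets. The formula
\begin{equation}\label{eq:product}
m(A\times B)=\int_BM(A)\,d\nu
\end{equation}
defines a finitely additive function of variation at most one on the clopen subsets of $\Omega\times\Gamma$. It extends to a vector measure on $\Sigma\otimes\mathcal{G}$. Both sides of \eqref{eq:product} are countably additive in each variable, so the formula holds for all measurable $A$ and $B$. Thus $\widehat m=M$, and Lemma~\ref{lem:key} gives an aligned $M'=\widehat{m'}$ with $\|M-M'\|\leq2\eps+C(\eps)\delta$.

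\emph{The case $1<p<\infty$.} As $L_p(\nu)$ has the Radon-Nikod\'ym property, there is a jointly measurable $v\geq0$ with $V(A)=\int_Av(\omega,\cdot)\,d\mu$ and $\|v(\omega,\cdot)\|_p=1$ a.e. Now \eqref{eq:product} is dominated by $v\,(\mu\otimes\nu)$, so it defines an admissible measure $m$. We can write $m=vn$, where $n=\chi_{\{v>0\}}v^{-1}m$ is admissible and $|n|\leq\mu\otimes\nu$.

Let $w(t)=\|M(\Omega)(t)\|/\|M(\Omega)\|_p$. Then $w^{p-1}$ is the norming functional of the unit vector $w\in L_p(\nu)$, and
\[
\iint v\,w^{p-1}\,d\nu\,d\mu\geq\int\|M(\Omega)(t)\|\,w(t)^{p-1}\,d\nu=\|M(\Omega)\|_p>1-\delta.
\]
Let $\rho>0$. By the uniform convexity of $L_p$ and Markov's inequality, if $\delta$ is small in terms of $\rho$ and $p$, then
\[
\int\|v(\omega,\cdot)-w\|_p\,d\mu(\omega)\leq\rho.
\]
Put $\sigma=\mu\otimes(w^p\nu)$ and $k=w^pn$. Then $|k|\leq\sigma$, and $\|k-w^{p-1}m\|\leq\rho$ by H\"older's inequality. Hence $\|\widehat k(\Omega)\|_1>1-\delta-\rho$. Given $\tau>0$, Lemma~\ref{lem:normal} applies when $\rho$ and $\delta$ are small, and gives a measure $k'$. Write $|k-k'|=e\sigma$, so that $0\leq e\leq2$ and $\int e\,d\sigma\leq\tau$.

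Let $m'=\chi_{\{w>0\}}w^{1-p}k'$ and $M'=\widehat{m'}$. Then $|m'|=w\,(\mu\otimes\nu)$, so $\|M'(A)(t)\|\leq\mu(A)w(t)$ by \eqref{eq:fibre}. Since $M'$ is aligned as an $L_1(\nu,Y)$-valued measure, $\|M'(\Omega)(t)\|=w(t)$ a.e. Therefore $M'$ is also aligned as a $Z$-valued measure. Next,
\[
|m'-m|\leq|m'-wn|+|wn-vn|\leq\bigl(we+|w-v|\bigr)(\mu\otimes\nu).
\]
By \eqref{eq:fibre} and the inequalities of Minkowski and H\"older, the norm of $M'-M$ in $\M(\mu,Z)$ is at most
\[
\int\|w\,e(\omega,\cdot)\|_p\,d\mu+\rho\leq\Bigl(\int e^p\,d\sigma\Bigr)^{1/p}+\rho\leq2\tau^{1/p}+\rho.
\]

\emph{The case $p=\infty$.} By semifiniteness, there is a set $B_0$ of finite positive measure on which $\|M(\Omega)(t)\|>1-\delta$. We work on $B_0$ with the normalized restriction $\pi$ of $\nu$, and put $\sigma=\mu\otimes\pi$. The formula $k(A\times B)=\int_BM(A)\,d\pi$ defines an admissible measure with $|k|\leq\sigma$ and $\|\widehat k(\Omega)\|_1>1-\delta$. Let $0<\tau<1$. For small $\delta$, Lemma~\ref{lem:normal} gives $k'$ with $|k-k'|=e\sigma$ and $\int e\,d\sigma\leq\tau^2$. Set
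\[
F=\{e\leq\tau\},\qquad l=\chi_Fk'+\chi_{F^c}k.
\]
Then $\sigma(F)\geq1-\tau$, $|l|\leq\sigma$ and $|l-k|\leq\tau\sigma$. As $\widehat{\chi_Fl}=\widehat{\chi_Fk'}$ is aligned and has norm $\sigma(F)$, \eqref{eq:fibre} gives $\|\widehat{\chi_Fl}(\Omega)(t)\|=\mu(F^t)$ a.e.

The map $t\mapsto\chi_{F^t}\in L_1(\mu)$ is strongly measurable, so almost all its values lie in its essential range. Hence there is $E\in\Sigma$ such that $\mu(E)\geq1-\tau$ and the essential infimum of $\mu(E\triangle F^t)$ is zero. Applying \eqref{eq:fibre} to $(\chi_{E\times B_0}-\chi_F)\,l$, we get
\[
\|\widehat l(E)(t)\|\geq\mu(F^t)-\mu(E\triangle F^t)\geq\mu(E)-2\mu(E\triangle F^t)\quad\text{a.e.}
\]
So $\|\widehat l(E)\|_\infty\geq\mu(E)$. Let $M'(A)$ be equal to $\widehat l(A\cap E)$ on $B_0$ and to $M(A\cap E)$ off $B_0$. As a $Z$-valued measure, $M'$ satisfies $|M'|\leq\chi_E\mu$. Thus it is aligned, and $\|M-M'\|\leq\tau+\mu(E^c)\leq2\tau$.

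\emph{The converse.} Suppose that $(L_1(\mu),Z)$ has the BPBp. We check Proposition~\ref{prop:char}(iii) for $Y$. Let $u\in S_{L_p(\nu)}$ be a positive multiple of a characteristic function, with $u=1$ if $p=\infty$. For $m\in\M(\mu,Y)$ of norm one, the $Z$-valued measure $M(A)=u(\cdot)\,m(A)$ has the same norm and defect as $m$. If $D(m)$ is small enough, there is an aligned $M'\in\M(\mu,Z)$ with $\|M-M'\|\leq\eps$. Let $\theta>0$.

If $p=\infty$, there is a set $B$ of finite positive measure over which the mean of $M'(\Omega)$ has norm at least $\|M'\|-\theta$. Let $m'(A)$ be the mean of $M'(A)$ over $B$. Then $\|m-m'\|\leq\eps$ and $D(m')\leq\theta$.

If $p<\infty$, we approximate $M'(\Omega)$ by a simple function. This gives disjoint sets $B_1,\dots,B_N$ of finite positive measure such that the support of $u$ is a union of some of them, and the contraction
\[
J:Z\to\ell_p^N(Y),\qquad Jz=\Bigl(\nu(B_j)^{\frac1p-1}\int_{B_j}z\,d\nu\Bigr)_{j=1}^N,
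\]
satisfies $\|JM'(\Omega)\|^p\geq\|M'\|^p-\theta^p$. Write $JM'=(m_j)$ and $JM=(u_jm)$, where $u_j\geq0$ and $\sum_ju_j^p=1$. By the triangle inequality in $\ell_p^N$, the norm of an $\ell_p^N(Y)$-valued measure $(n_j)$ is at least $(\sum_j\|n_j\|^p)^{1/p}$. Hence
\[
\sum_j\|m_j-u_jm\|^p\leq\eps^p,\qquad\sum_jD(m_j)^p\leq\sum_j\bigl(\|m_j\|^p-\|m_j(\Omega)\|^p\bigr)\leq\theta^p.
\]
So some $j$ with $u_j>0$ satisfies $\eps^{-p}\|m_j-u_jm\|^p+\theta^{-p}D(m_j)^p\leq2u_j^p$. For $m'=m_j/u_j$ we get $\|m-m'\|\leq2\eps$ and $D(m')\leq2\theta$.
\end{proof}

\section{The pairs $(L_1(\mu),L_\infty(\nu))$ and $(L_1(\mu),L_p(\nu,L_\infty[0,1]))$}\label{sec:Linfty}

We now examine the two assumptions of Theorem~\ref{thm:main}. The first result says for which $\mu$ the localizability of $\nu$ can be omitted altogether from \cite[Theorem~4.1]{CKLM} and from the density theorem of \cite{PS}.

\begin{theorem}\label{thm:arbitrary}
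For a measure $\mu$, the following are equivalent.
\begin{itemize}
\item[(i)] $(L_1(\mu),L_\infty(\nu))$ has the BPBp for every measure $\nu$.
\item[(ii)] Norm-attaining operators are dense in $\mathcal{L}(L_1(\mu),L_\infty(\nu))$ for every measure $\nu$.
\item[(iii)] $L_1(\mu|_E)$ is separable for every set $E$ of finite measure.
\end{itemize}
In this case $\eta(L_1(\mu),L_\infty(\nu))(\eps)\geq\eps^2/2$ for every $\nu$ and $0<\eps<1$.
\end{theorem}

The pair $(L_1(\mu),L_\infty[0,1])$ has the BPBp for every $\mu$. So the second result shows that the equivalence in Theorem~\ref{thm:main} holds for all Banach spaces $Y$ only when one of the measures is purely atomic.

\begin{theorem}\label{thm:counter}
Let $1\leq p\leq\infty$, and suppose that neither $\mu$ nor $\nu$ is purely atomic. Then there is a norm-one operator from $L_1(\mu)$ into $L_p(\nu,L_\infty[0,1])$ whose distance to every norm-attaining operator is at least $1/2$.
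\end{theorem}

Both counterexamples come from one family of martingales. It follows the idea of the examples of Schachermayer \cite{Sch} and of Johnson and Wolfe \cite{JW} for $C(L)$ with $L$ metrizable: one uses functions which are close to $1$ only on small sets and which are averages of functions with many zeros.

Let $I$ be a set containing $\N\cup\{0\}$, and let $\mu_I$ be the product of Lebesgue measures on $[0,1]^I$. Let $\mathcal{D}_n$ be the partition of $[0,1]^I$ into $2^n$ sets according to the dyadic interval of length $2^{-n}$ which contains the coordinate $\omega_0$. A \emph{word} of length $n\geq0$ is a sequence $\alpha=(F_1,i_1)\cdots(F_n,i_n)$, where $F_k\in\mathcal{D}_k$ and the $i_k$ are distinct elements of $I\setminus\{0\}$. Put $h_\emptyset=1/2$ and
\[
h_{\alpha(F,i)}(\omega)=
\begin{cases}
h_\alpha(\omega)&\text{if }\omega\notin F,\\[2pt]
\frac{1+h_\alpha(\omega)}2&\text{if }\omega\in F\text{ and }\omega_i<\frac{2h_\alpha(\omega)}{1+h_\alpha(\omega)},\\[2pt]
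0&\text{otherwise.}
\end{cases}
\]
Thus $0\leq h_\alpha<1$, and $h_\alpha$ depends only on $\omega_0$ and on the coordinates occurring in $\alpha$.

\begin{lemma}\label{lem:words}
Fix $N\geq1$ and put
\[
c=2^{-N-2},\qquad Z_i=\{\omega_i>1-c\},\qquad G_\alpha=\{h_\alpha>1-2c\}.
\]
\begin{itemize}
\item[(a)] The integral of $h_{\alpha(F,i)}$ with respect to $\omega_i$ is $h_\alpha$.
\item[(b)] If $F_1\supset\dots\supset F_n$, then $\|h_\alpha\|_\infty=1-2^{-n-1}$.
\item[(c)] $\mu_I(G_\alpha)\leq2^{-N}$ for every word $\alpha$.
\item[(d)] If the word $\beta$ begins with $\alpha(F,i)$, then $h_\beta=0$ on $(F\cap Z_i)\setminus G_\alpha$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) is immediate. A zero of $h_\alpha$ remains a zero for all extensions of $\alpha$. By induction, $h_\alpha(\omega)$ is either $0$ or $1-2^{-r-1}$, where $r$ is the number of $k$ with $\omega\in F_k$. This gives (b), because $h_\alpha$ has mean $1/2$ on $F_n$ by (a). It also gives $G_\alpha\subset\bigcup_{k>N}F_k$, which proves (c). Off $G_\alpha$ we have
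\[
\frac{2h_\alpha}{1+h_\alpha}=1-\frac{1-h_\alpha}{1+h_\alpha}\leq1-c,
\]
and (d) follows.
\end{proof}

The two counterexamples share the following scheme. We construct a norm-one operator $T$ on $L_1(\mu_I)$. Let $\|S-T\|<1/2$, so that $\|S-T\|<\|S\|$, and let $\|f\|=1$. Choose $N$ so large that
\[
\kappa:=\sup\Bigl\{\int_G|f|\,d\mu_I:\mu_I(G)\leq2^{-N}\Bigr\}<\|S\|-\|S-T\|.
\]
With the notation of Lemma~\ref{lem:words}, we apply the decomposition
\begin{equation}\label{eq:split}
Sg=S(g\chi_{Z_i^c})+(S-T)(g\chi_{Z_i})+T(g\chi_{Z_i})
\end{equation}
to the functions $g=f\chi_F$, and prove that
\begin{equation}\label{eq:goal}
\|Sf\|\leq(1-c)\|S\|+c\|S-T\|+c\kappa.
\end{equation}
The right-hand side is smaller than $\|S\|$, so $S$ does not attain its norm.

The conclusion passes to any space $L_1(\mu_I)\oplus_1X$ when $T$ is extended by zero. Indeed, if $\|S-T\|<1/2$, then $\|S|_X\|<1/2<\|S\|$, so $S$ could attain its norm only on the first summand. By Maharam's theorem \cite[\S14]{Lac}, $L_1(\mu)$ has this form with $I$ infinite if $\mu$ is not purely atomic, and with $I$ uncountable if condition (iii) of Theorem~\ref{thm:arbitrary} fails.

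\begin{proof}[Proof of Theorem~\ref{thm:arbitrary}]
(i)$\Rightarrow$(ii) is clear.

(ii)$\Rightarrow$(iii). It suffices to carry out the scheme for uncountable $I$. Let $\Gamma$ be the set of all words, and put $Tg(\alpha)=\int gh_\alpha\,d\mu_I$. Let $\mathcal{G}$ be the $\sigma$-algebra generated by all the functions $Tg$, and let $\nu$ be the counting measure restricted to $\mathcal{G}$. Then $L_\infty(\nu)$ is the space of bounded $\mathcal{G}$-measurable functions with the supremum norm, and $\|T\|=1$ by Lemma~\ref{lem:words}(b).

Let $S$, $f$ and $N$ be as in the scheme. Fix a word $\alpha$ of length $n$ and $F\in\mathcal{D}_{n+1}$, and let $g=f\chi_F$. The function $Sg$ is measurable for the $\sigma$-algebra generated by countably many functions $Tg_k$. Each integrable function depends on countably many coordinates. So there is $i\neq0$, not occurring in $\alpha$, such that neither $f$ nor any $g_k$ depends on $\omega_i$. Let $\beta=\alpha(F,i)$. By Lemma~\ref{lem:words}(a), $Tg_k(\beta)=Tg_k(\alpha)$ for all $k$, and therefore $Sg(\beta)=Sg(\alpha)$. We evaluate \eqref{eq:split} at $\beta$. Since $Z_i$ is independent of $(g,\chi_{G_\alpha})$, Lemma~\ref{lem:words}(d) gives
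\[
|Sg(\alpha)|\leq(1-c)\|S\|\,\|g\|+c\|S-T\|\,\|g\|+c\int_{G_\alpha}|g|\,d\mu_I.
\]
Summing over $F\in\mathcal{D}_{n+1}$, using Lemma~\ref{lem:words}(c) and taking the supremum over $\alpha$, we obtain \eqref{eq:goal}.

(iii)$\Rightarrow$(i). Let $\|T\|\leq1$, $\|f\|=1$ and $\|Tf\|>1-\eps^2/2$. We shall change $T$ only on the $\ell_1$-summand of functions carried by the $\sigma$-finite set $\{f\neq0\}$. So, after a change of density, we may assume that $\mu$ is a probability measure and $L_1(\mu)$ is separable.

Take a refining sequence of finite partitions $\mathcal{P}_n$ into sets of positive measure whose characteristic functions span a dense subspace. Choose representatives of the countably many functions $T\chi_A$, $A\in\bigcup_n\mathcal{P}_n$, so that for every $t$ they are additive in $A$ and $|T\chi_A(t)|\leq\mu(A)$. For each $t$, the functions
\[
\omega\longmapsto\sum_{A\in\mathcal{P}_n}\frac{T\chi_A(t)}{\mu(A)}\chi_A(\omega)
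\]
form a martingale bounded by one. Let $h_t(\omega)$ be its limit, or zero where there is no limit. Then $h$ is jointly measurable, and $Tg(t)=\int gh_t\,d\mu$ a.e.\ for every $g$.

The map $t\mapsto h_t$ is measurable with values in the separable space $L_1(\mu)$. By the Lindel\"of property, almost all its values lie in its essential range. Choose $t_0$ such that $h_{t_0}$ is in the essential range and $|\int fh_{t_0}\,d\mu|>1-\eps^2/2$. By Theorem~\ref{thm:BPB}, there are $g\in S_{L_1(\mu)}$ and $\varphi\in S_{L_\infty(\mu)}$ with
\[
\Bigl|\int g\varphi\,d\mu\Bigr|=1,\qquad\|g-f\|<\eps,\qquad\eps':=\|\varphi-h_{t_0}\|_\infty<\eps.
\]
Let $h'_t=\varphi$ where $|\varphi-h_t|\leq\eps$, and $h'_t=h_t$ elsewhere. The operator $S$ with kernel $h'$ satisfies $\|S\|\leq1$ and $\|S-T\|\leq\eps$. Moreover,
\[
\mu\{h'_t\neq\varphi\}\leq\|h_t-h_{t_0}\|_1/(\eps-\eps'),
\]
and the right-hand side has essential infimum zero. Hence $\|Sg\|_\infty=1$.
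\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
We carry out the scheme for an arbitrary $I\supset\N\cup\{0\}$. Regard $K$ as a group under addition modulo $2$, with its Haar measure, and take $Y=L_\infty(K)$, which is isometric to $L_\infty[0,1]$. After multiplying $\nu$ by a constant, we have a set $B_0$ of measure one without atoms, and a measure-preserving map $\xi:B_0\to K$.

\emph{The operator.} We identify points of $K$ with subsets of $\N$. The finite subsets form a countable dense subgroup $K_0$. Number the members of $\mathcal{D}_k$ by the residues modulo $2^k$. We identify $a=\{i_1<\dots<i_n\}\in K_0$ with the word $(F_1,i_1)\cdots(F_n,i_n)$ in which $F_k$ has the number $i_k$ modulo $2^k$. Every sequence $F_1,\dots,F_n$ occurs in such a word.

If $g\in L_1(\mu_I)$ does not depend on $\omega_{j+1},\omega_{j+2},\dots$, put
\[
T_0g(s)=\int g\,h_{s\cap[1,j]}\,d\mu_I\qquad(s\in K).
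\]
By Lemma~\ref{lem:words}(a), this does not depend on the choice of $j$. Such functions $g$ are dense, so we obtain an operator $T_0:L_1(\mu_I)\to C(K)$ with $T_0g(a)=\int gh_a\,d\mu_I$ for all $g$ and all $a\in K_0$. By Lemma~\ref{lem:words}(b), $\|T_0\|=1$. Define
\[
Tg(t)=T_0g(\,\cdot+\xi(t))\in C(K)\subset Y\quad(t\in B_0),\qquad Tg(t)=0\quad(t\notin B_0).
\]
Translation is continuous on $C(K)$, so $T$ is a norm-one operator into $L_p(\nu,Y)$.

\emph{Point evaluations.} Let $S$, $f$ and $N$ be as in the scheme. Let $Y_0$ be a separable subspace of $Y$ which contains almost all values of the countably many functions $S(f\chi_F)$, $F\in\bigcup_n\mathcal{D}_n$. For $y\in Y$ and $s\in K$, let $E_iy(s)$ be the mean of $y$ over the points which agree with $s$ in the first $i$ coordinates. Write $y[s]=\lim_iE_iy(s)$ when the limit exists. We claim that almost every $s\in K$ has the following property: for all $y\in Y_0$, the limits $y[s+a]$, $a\in K_0$, exist and
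\begin{equation}\label{eq:norming}
\|y\|=\sup_{a\in K_0}\bigl|y[s+a]\bigr|.
\end{equation}
For a single $y$, the martingale convergence theorem gives $y[s]=y(s)$ a.e. The supremum is invariant under $K_0$, so it is a.e.\ constant by the zero-one law, and the constant must be $\|y\|$. The claim follows by applying this to a countable dense subset of $Y_0$.

\emph{The estimate.} Let $V$ and $W$ be the positive operators given by Lemma~\ref{lem:majorant}(b) for $S$ and $S-T$. Fix $a\in K_0$ with $n$ elements and $F\in\mathcal{D}_{n+1}$, and let $g=f\chi_F$. Let $i$ run through the positive integers which exceed all elements of $a$ and whose residue modulo $2^{n+1}$ is the number of $F$. Put
\[
U_i=\bigl\{s\in K:s\cap[1,i]=a\cup\{i\}\bigr\}.
\]
By Lemma~\ref{lem:words}(d), we have $|T_0(g\chi_{Z_i})|\leq\int_{G_a\cap Z_i}|g|\,d\mu_I$ on $U_i\cap K_0$, and hence on $U_i$. For $t\in B_0$, let $q_i(t)$ be the mean of $Sg(t)$ over $\xi(t)+U_i$. Then \eqref{eq:split} gives
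\[
|q_i|\leq V(|g|\chi_{Z_i^c})+W(|g|\chi_{Z_i})+\int_{G_a\cap Z_i}|g|\,d\mu_I\quad\text{a.e.\ on }B_0.
\]
The mean of $y$ over $s+U_i$ is $2E_{i-1}y(s+a)-E_iy(s+a)$. So $q_i(t)\to Sg(t)[\xi(t)+a]$ a.e.\ as $i\to\infty$. Also, $\chi_{Z_i}\to c$ in the weak$^*$ topology, so the right-hand side converges weakly in $L_1(\nu|_{B_0})$. Integrating over measurable subsets of $B_0$ and using Fatou's lemma, we obtain
\[
\bigl|Sg(t)[\xi(t)+a]\bigr|\leq(1-c)V|g|(t)+c\,W|g|(t)+c\int_{G_a}|g|\,d\mu_I\quad\text{a.e.\ on }B_0.
\]
Now sum over $F\in\mathcal{D}_{n+1}$ and take the supremum over the countable set $K_0$. By \eqref{eq:norming} and Lemma~\ref{lem:words}(c),
\[
\|Sf(t)\|\leq(1-c)V|f|(t)+c\,W|f|(t)+c\kappa\chi_{B_0}(t)
\]
a.e.\ on $B_0$. This also holds a.e.\ off $B_0$, where $Sf=(S-T)f$. Taking norms in $L_p(\nu)$ gives \eqref{eq:goal}.
\end{proof}

\section{The Bishop-Phelps-Bollob\'as modulus of $(L_1(\mu),L_1(\nu))$}\label{sec:modulus}

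For the scalar-valued space $L_1(\nu)$ the aligned measure can be written down explicitly, and this leads to optimal estimates.

\begin{theorem}\label{thm:modulus}
Let $L_1(\mu)$ and $L_1(\nu)$ be nonzero, let $0<\eps<1$, and write $\eta(\eps)=\eta(L_1(\mu),L_1(\nu))(\eps)$.
\begin{itemize}
\item[(a)] In the real case $\eta(\eps)\geq\eps^2/2$, with equality if $\dim L_1(\mu)\geq2$.
\item[(b)] In the complex case $\eta(\eps)\geq\eps^3/4$. If both spaces are infinite-dimensional, then
\[
\frac{\eps^3}4\leq\eta(\eps)\leq\frac\eps2\bigl(1-\sqrt{1-\eps^2}\bigr)=\frac{\eps^3}4+O(\eps^5).
\]
\end{itemize}
\end{theorem}

The complex cut-off in the proof is the one used for functionals on $\ell_1$ in \cite[Theorem~2.4]{GK}. The example for (a) is a rank-one version of an example in \cite[Section~4]{CKMMR}.

\begin{proof}
\emph{Lower bounds.} Let $r=\eps$ in the real case and $r=\eps^2/2$ in the complex case. Suppose that $\|T\|=\|f\|=1$ and $\|Tf\|\geq1-\eps r/2$. Composing with multiplications by unimodular functions, we may assume that $f\geq0$ and $Tf\geq0$. Put $\lambda=f\mu$ and $M(A)=T(f\chi_A)$, and let $V$ be given by Lemma~\ref{lem:majorant}(a). Fix a unit vector $u\geq0$ in $L_1(\nu)$ and define
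\[
M'(A)=V(A)+\Bigl(\lambda(A)-\int V(A)\,d\nu\Bigr)u.
\]
Then $M'(A)(t)\geq|M(A)(t)|$ a.e.\ and $\int M'(A)\,d\nu=\lambda(A)$. So $M'$ is aligned and $|M'|=\lambda$. Define $e\geq0$ by
\[
\int_Ae\,d\lambda=\int\bigl(M'(A)-\re M(A)\bigr)\,d\nu\qquad(A\in\Sigma),
\]
and note that $\int e\,d\lambda\leq\eps r/2$. In the real case, $\|M'(A)-M(A)\|=\int_Ae\,d\lambda$. In the complex case, if $v\geq|z|$, then
\[
|v-z|\leq\sqrt{2v(v-\re z)}\leq\frac\eps2\,v+\frac1\eps(v-\re z).
\]
This gives $\|M'(A)-M(A)\|\leq\int_A(\eps/2+e/\eps)\,d\lambda$. In both cases $|M'-M|\leq\eps\lambda$ on the set $E=\{f>0\}\cap\{e\leq r\}$, and $\lambda(E^c)\leq\eps/2$. The operator
\[
Sg=\int_E\frac gf\,dM'+T(g\chi_{E^c})
\]
therefore satisfies $\|S\|\leq1$ and $\|S-T\|\leq\eps$. For $g=f\chi_E/\lambda(E)$ we have $\|Sg\|=1$ and $\|g-f\|\leq\eps$.

\emph{Upper bounds.} Fix $\eps<\beta<1$. In each case we construct a pair $(f,T)$ which has no approximation within $\eps$ by a norm-attaining pair, and then let $\beta$ decrease to $\eps$. Below, $A_0,A_1,\dots$ are disjoint sets of finite positive measure and $f_k=\chi_{A_k}/\mu(A_k)$. We use the fact that $\|f-g\|\geq2\|f\chi_A\|$ whenever $f$ and $g$ are unit vectors and $g$ vanishes on $A$.

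In the real case, take a unit vector $u\in L_1(\nu)$ and put
\[
f=\Bigl(1-\frac\beta2\Bigr)f_0+\frac\beta2f_1,\qquad Tg=\Bigl(\int_{A_0}g\,d\mu+(1-\beta)\int_{A_1}g\,d\mu\Bigr)u.
\]
Then $\|T\|=1$ and $\|Tf\|=1-\beta^2/2$. Suppose that $\|S\|=\|g\|=\|Sg\|=1$ and $\|S-T\|\leq\eps$. The norm of $S$ on functions carried by $A_1$ is at most $1-\beta+\eps<1$. So $g$ vanishes on $A_1$, and $\|f-g\|\geq\beta>\eps$.

In the complex case, let $\gamma=\sqrt{1-\beta^2}$ and $n\in\N$. Take a unit vector $u\geq0$ in $L_1(\nu)$ which has integral $2^{-n}$ on each of $2^n$ disjoint sets. There are functions $r_1,\dots,r_n$ with values $\pm1$ which are orthonormal in $L_2(u\nu)$. Put $y_0=u$ and $y_k=(\gamma+i\beta r_k)u$ for $1\leq k\leq n$, and let
\[
f=\Bigl(1-\frac\beta2\Bigr)f_0+\frac\beta{2n}\sum_{k=1}^nf_k,\qquad Tg=\sum_{k=0}^n\Bigl(\int_{A_k}g\,d\mu\Bigr)y_k.
\]
Then $\|T\|=1$ and $\|Tf\|\geq\re\int Tf\,d\nu=1-\beta(1-\gamma)/2$.

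Suppose again that $\|S\|=\|g\|=\|Sg\|=1$ and $\|S-T\|\leq\eps$. Choose a unimodular function $\psi$ with $\int\psi\,Sg\,d\nu=1$. Let $k\geq1$ be such that $g\chi_{A_k}\neq0$, and let $g_k$ be the normalization of $g\chi_{A_k}$. Then $\int\psi\,Sg_k\,d\nu=1$, so $\psi\,Sg_k\geq0$. Also $Tg_k=z_ky_k$ with $|z_k|\leq1$. The unimodular function $\varphi_k=\beta+i\gamma r_k$ satisfies $\varphi_ky_k=ir_ku$. Therefore
\[
\eps\geq\re\int\varphi_k\psi\,(Sg_k-Tg_k)\,d\nu\geq\beta-\Bigl|\int\psi r_ku\,d\nu\Bigr|.
\]
By Bessel's inequality, there are at most $(\beta-\eps)^{-2}$ such indices $k$. Hence
\[
\|f-g\|\geq\beta\Bigl(1-\frac1{n(\beta-\eps)^2}\Bigr),
\]
which exceeds $\eps$ when $n$ is large.
\end{proof}

The ratio of the two bounds in Theorem~\ref{thm:modulus}(b) is less than $2$ and tends to $1$ as $\eps\to0$. We have not determined the exact value of the complex modulus for a fixed $\eps$.

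\end{document}
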